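\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ev}{\mathit{ev}}
\newcommand{\bd}{\mathit{bd}}
\newcommand{\ld}{\mathit{ld}}

\title{Kantorovich-Rubinstein Duality\\ for Wasserstein Liftings of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kantorovich and the Wasserstein lifting of the distribution functor coincide for the expected value, but not for the evaluation function behind the Wasserstein distance $W_p$ of order $p>1$. We show that duality is restored, up to a constant factor, once tests take values in $\R^k$ for some $k>p$. There is a single evaluation function $\D(\R^k)\to\R^k$ whose Kantorovich lifting is equivalent to $W_p$ on all pseudometric spaces. For $p>1$, no family of evaluation functions of arity $k\le p$ achieves this. In particular, $W_2$ needs exactly three dimensions.

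More generally, we determine the least possible arity for every evaluation function given by a finite Young function. For $W_p$ the constant can be brought arbitrarily close to one, with an arity that is still independent of the space and of the distributions. As a consequence, finitely many modalities capture the discounted $W_p$-bisimilarity distance of all finite Markov chains to any prescribed accuracy.
\end{abstract}

\section{Introduction}

In the coalgebraic approach of Baldan, Bonchi, Kerstan and K\"onig \cite{BBKK}, a behavioral distance is determined by a lifting of the system functor to pseudometric spaces. They derive two liftings from an evaluation function. The Wasserstein lifting minimizes over couplings, and a coupling certifies that two systems are close. The Kantorovich lifting maximizes over nonexpansive real-valued tests. A test certifies that two systems are far apart, and tests are what modal formulas denote. When the liftings agree, both kinds of certificate are available for the same distance. The first open question of \cite{BBKK} asks for conditions under which this \emph{Kantorovich-Rubinstein duality} holds.

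Duality fails already for the Wasserstein distances $W_p$ of higher order \cite{WSNKF}. General results show that Wasserstein liftings become Kantorovich liftings if one allows many evaluation functions, each of which reads several tests at once \cite{WS,GHNSW}. However, these results do not bound the number of tests. In effect they use one test for each point.

In this paper we show that for distributions a bounded number of tests suffices, provided that a constant factor is tolerated, and we determine that number. For every integer $k>p$ we construct a map $\ev\colon\D(\R^k)\to\R^k$ and a constant $C=C(p,k)$ such that
\[
 \frac1C\,W_p(P,Q)\ \le\ \sup_{f}\,\bigl|\ev(f_*P)-\ev(f_*Q)\bigr|\ \le\ W_p(P,Q)
\]
for all distributions $P,Q$ on all pseudometric spaces $X$, where $f$ ranges over the nonexpansive maps $X\to\R^k$ (Theorem~\ref{thm:formula}). This is the classical Kantorovich-Rubinstein formula, with the line replaced by $\R^k$ and the expected value replaced by a nonlinear mean. The factor $1/C$ can be improved to $1-\varepsilon$, with $k$ polynomial in $1/\varepsilon$ (Theorem~\ref{thm:almost}). Both statements are dimension reductions for optimal transport, in which neither the target dimension nor the distortion depends on the space or on the size of the supports.

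The condition $k>p$ is sharp, and it is an instance of a growth criterion. For the evaluation function given by a Young function $\Phi$, duality up to a constant holds in arity $k\ge2$ if and only if the upper growth index of $\Phi$ is smaller than $k$. It holds in arity one if and only if $\Phi$ grows linearly (Theorem~\ref{thm:classification}).

The proofs connect duality with Whitney's example of a function that is not constant on an arc of critical points \cite{Whi}. Above the threshold, a price function for the transport problem can be wound along a fractal arc in $\R^k$, and the evaluation function takes the mean along this arc. At and below the threshold, a quantitative form of Sard's argument shows that the image of a long chain always contains shortcuts.

\paragraph{Synopsis}
We begin with an example that explains the threshold (Section~\ref{sec:motivation}) and then define the liftings (Section~\ref{sec:liftings}). After constructing the arcs and the tests (Section~\ref{sec:tests}), we prove duality up to a constant and its converse (Section~\ref{sec:duality}). We then turn to almost exact duality (Section~\ref{sec:almost}) and apply it to bisimilarity pseudometrics (Section~\ref{sec:bisim}). Related work and open problems are discussed in Section~\ref{sec:conclusion}.

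\paragraph{Notation}
All pseudometric spaces have finite distances. We write $|z|$ for the maximum norm of $z\in\R^k$, and $\R^k$ always carries the induced metric. The set of finitely supported probability distributions on $X$ is $\D X$. We abbreviate $\D f(P)$ to $f_*P$ and $\sum_xP(x)h(x)$ to $\E_Ph$. The set of couplings of $P$ and $Q$ is $\Gamma(P,Q)$.

\section{Motivation}\label{sec:motivation}

Recall that $W_p(P,Q)^p$ is the least value of $\E_\pi d^p$ over $\pi\in\Gamma(P,Q)$. For $p>1$ it is cheaper to relay goods through many nearby depots than to ship them in one step. A test $f\colon X\to\R^k$ may place unrelated depots next to each other and thereby create relays that do not exist in $X$. In low dimension this cannot be avoided.

\begin{example}[A Long Chain]\label{ex:chain}
Let $X=\{0,\dots,n\}$ with $d(i,j)=|i-j|^{1/p}$. Let $P$ be uniform on $\{0,\dots,n-1\}$ and $Q$ uniform on $\{1,\dots,n\}$. The means differ by one, so every coupling has $\E|i-j|\ge1$. The shift attains this bound, and hence $W_p(P,Q)=1$.

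Let $f\colon X\to\R^k$ be nonexpansive. Take a shortest sequence $0=i_0,\dots,i_l=n$ with $|f(i_{j-1})-f(i_j)|\le1$ for all $j$. The image of $f$ is covered by $\lceil n^{1/p}\rceil^k$ unit cubes. None of them contains three terms $f(i_j)$, since otherwise the sequence could be shortened. Passing the mass $1/n$ from each $i_{j-1}$ to $i_j$ turns $P$ into $Q$. Therefore
\[
 W_p(f_*P,f_*Q)^p\le 2\lceil n^{1/p}\rceil^k/n .
\]
For $k<p$, every test thus loses a factor of order at least $n^{(p-k)/p^2}$.
\end{example}

For $k>p$ there is room to fold the chain into $\R^k$ without shortcuts, in the manner of the von Koch curve. We will see that this one example governs all transport problems. A suitably smoothed price function places every point of an arbitrary space near a position on the chain, so folding the chain also folds the space.

\section{Liftings of the Distribution Functor}\label{sec:liftings}

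\subsection{The Wasserstein Liftings}

A \emph{Young function} is a convex function $\Phi\colon[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$ and $\Phi(1)=1$. For $P\in\D X$ and $h\colon X\to[0,\infty)$, the Luxemburg norm is
\[
 \|h\|_{\Phi,P}=\inf\{\lambda>0\mid \E_P\Phi(h/\lambda)\le1\}.
\]
It is monotone, positively homogeneous and subadditive in $h$. The evaluation function $P\mapsto\|\mathrm{id}\|_{\Phi,P}$ yields the following instance of the Wasserstein lifting of \cite{BBKK}.

\begin{definition}[Wasserstein Distance]
For a pseudometric space $(X,d)$ and $P,Q\in\D X$ let
\[
 W_\Phi(P,Q)=\min_{\pi\in\Gamma(P,Q)}\|d\|_{\Phi,\pi}.
\]
For $\Phi(t)=t^p$ this is $W_p$.
\end{definition}

Every coupling of $f_*P$ and $f_*Q$ is the image of a coupling of $P$ and $Q$, obtained by splitting the mass proportionally over the fibers of $f$. Hence, for any map $f\colon X\to\R^k$,
\begin{equation}\label{eq:image}
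 W_\Phi(f_*P,f_*Q)=\min_{\pi\in\Gamma(P,Q)}\bigl\|\,|f(x)-f(y)|\,\bigr\|_{\Phi,\pi}.
\end{equation}

\begin{definition}[Growth Index]
The \emph{index} $q(\Phi)\in[1,\infty]$ is the infimum of all $q$ for which there is a $K\ge1$ with
\begin{equation}\label{eq:growth}
 \Phi(\lambda t)\le K\lambda^q\,\Phi(t)
\end{equation}
for all $\lambda,t\ge1$. We say that $\Phi$ \emph{grows linearly} if $\Phi(t)/t$ is bounded. We call $\Phi$ \emph{$q$-regular} if it is strictly increasing and, for some $K\ge1$, inequality \eqref{eq:growth} holds for all $\lambda\ge1$ and all $t>0$.
\end{definition}

The function $t^p$ is $p$-regular. In general, the values of $\Phi$ below $1$ affect $W_\Phi$ only by a constant factor.

\begin{lemma}[Regularization]\label{lem:regular}
The Young function $\Psi(t)=\max\{\Phi(t),t\}$ is strictly increasing, agrees with $\Phi$ on $[1,\infty)$, and satisfies $W_\Phi\le W_\Psi\le2W_\Phi$. It is $q$-regular for every $q>q(\Phi)$.
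\end{lemma}
\begin{proof}
By convexity, $\Phi(t)\le t$ on $[0,1]$ and $\Phi(t)\ge t$ on $[1,\infty)$. If $\E\Phi(h)\le1$, then $\E h\le1$ by Jensen's inequality, so $\E\Psi(h/2)\le(\E\Phi(h)+\E h)/2\le1$. This gives the comparison of the distances. It remains to check \eqref{eq:growth} for $\Psi$ and $t<1$. If $\lambda t\le1$, then $\Psi(\lambda t)=\lambda\Psi(t)$. Otherwise $\Psi(\lambda t)\le K(\lambda t)^q\le K\lambda^q\Psi(t)$.
\end{proof}

When $\Phi$ is strictly increasing, we write $\omega$ for its inverse. It is concave and $\omega(0)=0$.

\subsection{Kantorovich Liftings of Higher Arity}

\begin{definition}[Kantorovich Distance]
Let $\Lambda$ be a set of \emph{$k$-ary evaluation functions}, i.e., of maps $\D(\R^k)\to\R$. For $P,Q\in\D X$ let
\[
 d^{\uparrow\Lambda}(P,Q)=\sup\bigl\{|e(f_*P)-e(f_*Q)|\ \big|\ e\in\Lambda,\ f\colon(X,d)\to\R^k\text{ nonexpansive}\bigr\}.
\]
For a map $\ev\colon\D(\R^k)\to\R^k$ we write $d^{\uparrow\ev}$ for the distance given by its $k$ components.
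\end{definition}

For a single unary evaluation function this is the construction of \cite{BBKK}, with $\R$ in place of an interval. If that function is the expected value, the classical duality theorem states that the result is $W_1$ \cite{Vil}.

\begin{definition}[Duality up to a Constant]
We say that $W_\Phi$ \emph{has duality in arity $k$} if there are a set $\Lambda$ of $k$-ary evaluation functions and constants $a,b>0$ such that $aW_\Phi\le d^{\uparrow\Lambda}\le bW_\Phi$ on all pseudometric spaces.
\end{definition}

This property can be expressed without reference to $\Lambda$. Put
\[
 W^{(k)}_\Phi(P,Q)=\sup\{W_\Phi(f_*P,f_*Q)\mid f\colon(X,d)\to\R^k\text{ nonexpansive}\},
\]
and note that $W_\Phi^{(k)}\le W_\Phi$ by \eqref{eq:image}.

\begin{lemma}[Duality via Images]\label{lem:images}
$W_\Phi$ has duality in arity $k$ if and only if there is a constant $C$ such that $W_\Phi\le CW_\Phi^{(k)}$ on all pseudometric spaces.
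\end{lemma}
\begin{proof}
Let $\Lambda,a,b$ be as in the definition. Taking $X=\R^k$ and $f=\mathrm{id}$ shows that every $e\in\Lambda$ is $b$-Lipschitz for $W_\Phi$. Hence $aW_\Phi\le d^{\uparrow\Lambda}\le bW_\Phi^{(k)}$. Conversely, the set $\Lambda=\{W_\Phi(\,\cdot\,,\xi)\mid\xi\in\D(\R^k)\}$ satisfies $d^{\uparrow\Lambda}=W_\Phi^{(k)}$.
\end{proof}

\section{Arcs, Prices and Tests}\label{sec:tests}

Throughout this section $\Phi$ is $q$-regular with constant $K$, and $k>q$ is an integer. In particular $k\ge2$.

\subsection{Arcs without Shortcuts}

We first fold the line into $\R^k$ so that the cost $\Phi(|z-z'|)$ of a direct jump between two points is comparable to the difference of their parameters. For $\Phi(t)=t^p$ such arcs are due to Assouad \cite{Ass}. We give a construction for general $\Phi$.

\begin{lemma}[Arc]\label{lem:arc}
There are $\gamma\colon\R\to\R^k$ and $D\ge1$ such that for all $s,t\in\R$
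\[
 \omega(|s-t|)\le|\gamma(s)-\gamma(t)|\le D\,\omega(|s-t|).
\]
\end{lemma}
\begin{proof}
It suffices to construct $\gamma$ on $[0,T]$ with $D$ independent of $T$. Recentering and the Arzel\`a-Ascoli theorem then give an arc on $\R$.

For an integer $b\ge1$ let $M=16b$. We define a self-avoiding lattice path in $\Z^k$ from $0$ to $Me_1$, called the \emph{generator}. It follows the first axis up to $7be_1$. It then runs through the $2b$ slices $\{i\}\times\{0,\dots,b\}^{k-1}$ with $7b\le i<9b$, traversing a fixed Hamiltonian path of $\{0,\dots,b\}^{k-1}$ that starts at the origin, alternately forwards and backwards. The number of slices is even, so it returns to the axis, which it follows to $Me_1$. The generator has $N\ge2b^k$ edges. As $q<k$, we can fix $b$ with $N\ge KM^q$.

Let $\delta_j=\omega(T)M^{-j}$. We construct self-avoiding paths $\gamma_j$ in the lattice $\delta_j\Z^k$, parametrized by $[0,T]$ so that each edge takes the same time $\tau_j$. The path $\gamma_0$ is a single edge. Put $a_j=\tau_j/\Phi(\delta_j)$, so that $a_0=1$.
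\begin{itemize}
\item If $a_j\le1$, subdivide every edge of $\gamma_j$ into $M$ edges. Then $\tau_{j+1}=\tau_j/M$.
\item If $a_j>1$, replace every edge by a scaled copy of the generator. Then $\tau_{j+1}=\tau_j/N$.
\end{itemize}
A copy of the generator leaves its edge only within distance $\delta_j/16$ of the midpoint. That midpoint has distance at least $\delta_j/2$ from all other edges of the lattice, so $\gamma_{j+1}$ is again self-avoiding.

By convexity and \eqref{eq:growth}, the ratio $\Phi(\delta_j)/\Phi(\delta_{j+1})$ lies in $[M,N]$. Thus the first rule multiplies $a_j$ by a factor in $[1,N]$, and the second by a factor in $[1/N,1]$. It follows that $1/N\le a_j\le N$ for all $j$.

The paths $\gamma_j$ converge uniformly to a curve $\gamma$. During the time interval of an edge of $\gamma_j$, this curve stays within $\sum_{i\ge j}\delta_i/16\le\delta_j/8$ of that edge. Given $s\ne t$, choose $j$ with $\tau_{j+1}<|s-t|\le\tau_j$. Then $s$ and $t$ belong to equal or consecutive edges of $\gamma_j$. Since $|s-t|>2\tau_{j+2}$, they belong to disjoint edges of $\gamma_{j+2}$, and these are at least $\delta_{j+2}$ apart. Hence
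\[
 \delta_j/(2M^2)\le|\gamma(s)-\gamma(t)|\le3\delta_j .
\]
Moreover $\Phi(\delta_j)/N^2\le|s-t|\le N\Phi(\delta_j)$, so concavity gives $\delta_j/N^2\le\omega(|s-t|)\le N\delta_j$. Multiplying $\gamma$ by $2M^2N$ completes the proof.
\end{proof}

\subsection{Smoothing the Prices}\label{sec:prices}

Let $P,Q\in\D X$ have supports $A$ and $B$. Let $\pi\in\Gamma(P,Q)$ minimize $\E_\pi\Phi(d)$, and call the minimum $m$. Linear programming duality provides \emph{prices} $\varphi\colon A\to\R$ and $\psi\colon B\to\R$ with
\begin{equation}\label{eq:prices}
 \varphi(x)-\psi(y)\le\Phi(d(x,y))\quad\text{for all }x\in A,\ y\in B,
\end{equation}
and with equality whenever $\pi(x,y)>0$. In that case we call $x$ and $y$ \emph{partners}. Let $r_P(x)$ be the distance from $x\in A$ to a nearest partner, and define $r_Q(y)$ for $y\in B$ in the same way. Then
\begin{equation}\label{eq:value}
 \E_P\varphi-\E_Q\psi=m,\qquad \E_P\Phi(r_P)\le m,\qquad \E_Q\Phi(r_Q)\le m .
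\end{equation}

We merge the two prices into one function by an infimal convolution of Hopf-Lax type. The resulting function satisfies a Lipschitz-type condition up to an error term, and the coefficient of that term can be made as small as we like.

\begin{lemma}[Smoothed Price]\label{lem:smooth}
There are $u\colon X\to\R$ and $\rho\colon X\to[0,\infty)$ with
\begin{equation}\label{eq:urho}
 \E_Pu-\E_Qu\ge m,\qquad \E_P\Phi(\rho)\le m,\qquad \E_Q\Phi(\rho)\le m,
\end{equation}
such that for all $\delta\in(0,1]$ and $z,z'\in X$
\begin{equation}\label{eq:almostlip}
 \omega(|u(z)-u(z')|)\le L\,d(z,z')+\delta\bigl(\rho(z)+\rho(z')\bigr),\qquad\text{where }L=4K(4/\delta)^q .
\end{equation}
\end{lemma}
\begin{proof}
Define
\[
 u(z)=\min_{y\in B}\bigl(\psi(y)+\Phi(2d(z,y))\bigr),
\]
choose a minimizer $z^*\in B$, and put $\rho(z)=d(z,z^*)$. We have $u\le\psi$ on $B$, and $u\ge\varphi$ on $A$ by \eqref{eq:prices}. In view of \eqref{eq:value}, the inequalities \eqref{eq:urho} follow once we show $\rho\le r_P$ on $A$ and $\rho\le r_Q$ on $B$.

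Let $x\in A$, $\rho=\rho(x)$ and $r=r_P(x)$. Using \eqref{eq:prices} at $x^*$ and equality at a nearest partner, we get
\[
 \varphi(x)-\Phi(\rho)+\Phi(2\rho)\le u(x)\le\varphi(x)-\Phi(r)+\Phi(2r).
\]
The function $t\mapsto\Phi(2t)-\Phi(t)$ is strictly increasing, because $\Phi$ is convex and strictly increasing. Hence $\rho\le r$.

Let $y\in B$, $\rho=\rho(y)$ and $r=r_Q(y)$, and let $x$ be a nearest partner of $y$. Then $\psi(y^*)\ge\varphi(x)-\Phi(r+\rho)\ge\psi(y)-\Phi(r+\rho)$. On the other hand, $\psi(y^*)+\Phi(2\rho)=u(y)\le\psi(y)$. Thus $\Phi(2\rho)\le\Phi(r+\rho)$, and again $\rho\le r$.

For \eqref{eq:almostlip} assume $u(z')\ge u(z)$, and write $\rho=\rho(z)$, $\ell=d(z,z')$ and $\theta=(\delta/4)^q/K\le1$. Using $z^*$ as a candidate for $u(z')$ gives
\[
 u(z')-u(z)\le\Phi(2\rho+2\ell)-\Phi(2\rho).
\]
If $\ell\ge\theta\rho$, the right-hand side is at most $\Phi(4\ell/\theta)=\Phi(L\ell)$. If $\ell<\theta\rho$, then $2\rho+2\ell\le(1-\theta)\,2\rho+\theta\,4\rho$. By convexity and \eqref{eq:growth}, the right-hand side is then at most $\theta\Phi(4\rho)\le\Phi(\delta\rho)$.
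\end{proof}

\subsection{From Prices to Tests}

The composite $\gamma\circ u$ need not be Lipschitz, but it is close to a Lipschitz map. We fix $\gamma$ and $D$ as in Lemma~\ref{lem:arc}.

\begin{lemma}[Test]\label{lem:test}
For every $\eta\in(0,1]$ there is a constant $C_\eta$, independent of $X$, $P$ and $Q$, with the following property. For $u$ and $\rho$ as in Lemma~\ref{lem:smooth} there is a $C_\eta$-Lipschitz map $f\colon X\to\R^k$ with
\[
 |f(z)-\gamma(u(z))|\le\eta\,\rho(z)\quad\text{for all }z\in X.
\]
\end{lemma}
\begin{proof}
Take $\delta=\eta/D$ in \eqref{eq:almostlip} and put $C_\eta=DL$. By Lemma~\ref{lem:arc},
\[
 |\gamma(u(z))-\gamma(u(z'))|\le C_\eta\,d(z,z')+\eta\rho(z)+\eta\rho(z').
\]
Writing $\gamma_i$ for the components of $\gamma$, define
\[
 f_i(z)=\inf_{z'\in X}\bigl(\gamma_i(u(z'))+\eta\rho(z')+C_\eta\,d(z,z')\bigr).
\]
The preceding inequality gives $f_i(z)\ge\gamma_i(u(z))-\eta\rho(z)$, and the choice $z'=z$ gives $f_i(z)\le\gamma_i(u(z))+\eta\rho(z)$. Being a finite-valued infimum of $C_\eta$-Lipschitz functions, $f_i$ is $C_\eta$-Lipschitz.
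\end{proof}

\section{Duality up to a Constant}\label{sec:duality}

\subsection{Sufficient Arity}

We are now ready to prove the formula from the introduction. On distributions that are supported on the arc, the evaluation function takes the mean of the parameter and maps it back to the arc.

\begin{theorem}[Kantorovich-Rubinstein Formula for $W_p$]\label{thm:formula}
Let $p\ge1$ and let $k>p$ be an integer. There are a nonexpansive map $\ev\colon(\D(\R^k),W_p)\to\R^k$ and a constant $C$ such that
\[
 d^{\uparrow\ev}\le W_p\le C\,d^{\uparrow\ev}
\]
on every pseudometric space $(X,d)$.
\end{theorem}
\begin{proof}
We apply Section~\ref{sec:tests} to $\Phi(t)=t^p$. Write $\overline S$ for the mean of $S\in\D\R$. Under any coupling of $S$ and $S'$ we have $|\overline S-\overline{S'}|\le\E|s-s'|\le\E|\gamma(s)-\gamma(s')|^p$. Together with \eqref{eq:image} this yields
\[
 \tfrac1D\,|\gamma(\overline S)-\gamma(\overline{S'})|\le|\overline S-\overline{S'}|^{1/p}\le W_p(\gamma_*S,\gamma_*S').
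\]
Therefore McShane's extension formula \cite{McS}
\[
 \ev_i(\xi)=\inf_{S\in\D\R}\Bigl(\tfrac1D\gamma_i(\overline S)+W_p(\xi,\gamma_*S)\Bigr)
\]
defines a nonexpansive map with $\ev(\gamma_*S)=\gamma(\overline S)/D$. Nonexpansiveness gives $d^{\uparrow\ev}\le W_p$.

Let $\eta=1/(4D)$ and $P,Q\in\D X$, and put $w=W_p(P,Q)/C_\eta$. We apply Lemmas~\ref{lem:smooth} and~\ref{lem:test} to the pseudometric $d/C_\eta$, for which $m=w^p$. The resulting map $f$ is nonexpansive for $d$. Moreover
\[
 \bigl|\ev(f_*P)-\tfrac1D\gamma(\E_Pu)\bigr|\le W_p(f_*P,\gamma_*u_*P)\le\eta\,(\E_P\rho^p)^{1/p}\le\eta w,
\]
and the same holds for $Q$. Since $\E_Pu-\E_Qu\ge w^p$, we have $|\gamma(\E_Pu)-\gamma(\E_Qu)|\ge w$. Hence
\[
 |\ev(f_*P)-\ev(f_*Q)|\ge\frac wD-2\eta w=\frac{W_p(P,Q)}{2DC_\eta}.\qedhere
\]
\end{proof}

The same tests work for general Young functions if a family of evaluation functions is allowed.

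\begin{lemma}[Slow Growth Implies Duality]\label{lem:upper}
If $q(\Phi)<k$, then $W_\Phi$ has duality in arity $k$. If $\Phi$ grows linearly, then $W_\Phi$ has duality in arity one.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:regular} we may replace $\Phi$ by $\max\{\Phi(t),t\}$. If $\Phi$ grows linearly, then $t\le\Phi(t)\le Kt$ for some $K$. So $W_1\le W_\Phi\le KW_1$, and classical duality applies.

If $q(\Phi)<k$, then $\Phi$ is $q$-regular for some $q<k$. Let $W_\Phi(P,Q)>0$. Both $W_\Phi$ and $W_\Phi^{(k)}$ are homogeneous in $d$, so we may assume $W_\Phi(P,Q)=1$. Then $m=1$. Take $u,\rho,f$ from Lemmas~\ref{lem:smooth} and~\ref{lem:test} with $\eta=1/4$, and let $h(x,y)=\omega(|u(x)-u(y)|)$. For every $\pi'\in\Gamma(P,Q)$ we have $\E_{\pi'}\Phi(h)\ge\E_Pu-\E_Qu\ge1$, and thus $\|h\|_{\Phi,\pi'}\ge1$. On the other hand,
\[
 h(x,y)\le|\gamma(u(x))-\gamma(u(y))|\le|f(x)-f(y)|+\tfrac14\rho(x)+\tfrac14\rho(y).
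\]
By \eqref{eq:urho}, the function $\rho$ has norm at most one under both $P$ and $Q$. Subadditivity and \eqref{eq:image} now give $W_\Phi(f_*P,f_*Q)\ge1/2$. The map $f/C_\eta$ is nonexpansive, so $W_\Phi^{(k)}(P,Q)\ge1/(2C_\eta)$, and Lemma~\ref{lem:images} applies.
\end{proof}

\subsection{Necessary Arity}

For the converse we return to the chain of Example~\ref{ex:chain}. Duality forces this chain to have an image without cheap shortcuts. By a \emph{route} in a set $Z\subseteq\R^k$ we mean a finite sequence of points of $Z$. Its \emph{cost} is the sum of $\Phi(|z-z'|)$ over all consecutive points $z,z'$.

\begin{lemma}[Images of Chains]\label{lem:chains}
Let $\Phi$ be strictly increasing and let $W_\Phi$ have duality in arity $k$. Then there is a $C\ge1$ such that for all $R\ge t\ge2$ there are points $z_0,\dots,z_n$ in a cube of side $CR$ in $\R^k$ with the following properties.
\begin{enumerate}
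\item We have $|z_{i-1}-z_i|\le Ct$ for all $i$.
\item Every route from $z_0$ to $z_n$ in $\{z_0,\dots,z_n\}$ costs at least $\Phi(R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C$ be twice the constant of Lemma~\ref{lem:images}, and let $n=\lceil\Phi(R)/\Phi(t)\rceil$. Since $\Phi(t)\ge2$, we have $n\le\Phi(R)$. Equip $X=\{0,\dots,n\}$ with
\[
 d(i,j)=\omega\bigl(|i-j|\,\Phi(R)/n\bigr).
\]
This is a metric because $\omega$ is concave. It has diameter $R$, and consecutive points are at distance at most $t$.

Let $P$ give mass $1/\Phi(R)$ to each of $0,\dots,n-1$, and let $Q$ give this mass to each of $1,\dots,n$. In both distributions the remaining mass is added at $0$. The means differ by $n/\Phi(R)$, so every coupling has $\E\Phi(d)\ge1$, with equality for the shift. Hence $W_\Phi(P,Q)=1$. By the choice of $C$ there is a $C$-Lipschitz map $f\colon X\to\R^k$ with $W_\Phi(f_*P,f_*Q)>1$. Put $z_i=f(i)$.

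Only the second property needs proof. After removing loops, we may assume that the route has distinct indices $0=i_0,\dots,i_l=n$. Moving the mass $1/\Phi(R)$ from each $i_{j-1}$ to $i_j$, and leaving all other mass in place, defines a coupling of $P$ and $Q$. Under this coupling, $\E\Phi(|f(x)-f(y)|)$ is the cost of the route divided by $\Phi(R)$. By \eqref{eq:image} this number exceeds one.
\end{proof}

Counting cubes at a single scale, as in Example~\ref{ex:chain}, does not settle the critical case $k=q(\Phi)$, which includes $W_2$ with tests in the plane. We therefore work at many scales. At each scale, a cube either has a hole or is filled densely enough to be crossed cheaply.

\begin{lemma}[Duality Implies Slow Growth]\label{lem:lower}
Let $W_\Phi$ have duality in arity $k$. If $k=1$, then $\Phi$ grows linearly. If $k\ge2$, then $q(\Phi)<k$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:regular} we may assume that $\Phi$ is strictly increasing. Take $C$ and, for given $R\ge t\ge2$, the points $z_i$ from Lemma~\ref{lem:chains}. Let $G(i)$ be the least cost of a route from $z_0$ to $z_i$. Then
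\[
 G(0)=0,\qquad G(n)\ge\Phi(R),\qquad |G(i)-G(j)|\le\Phi(|z_i-z_j|).
\]
In particular, the intervals $I_i=[G(i),G(i)+\Phi(Ct)]$ cover $[0,\Phi(R)]$. For a closed cube $U\subseteq\R^k$, let $v(U)$ be the Lebesgue measure of $\bigcup_{z_i\in U}I_i$. The function $v$ is subadditive under coverings. A cube containing all the points has $v\ge\Phi(R)$, and a cube of side $Ct$ has $v\le2\Phi(Ct)$.

For $k=1$ take $t=2$. Covering the points by $\lceil R/2\rceil$ intervals of length $2C$ gives $\Phi(R)\le2\lceil R/2\rceil\Phi(2C)$. So $\Phi$ grows linearly.

Let now $k\ge2$. Fix integers $M\ge2(2C)^k$ and $J\ge1$ with $4(2C)^k(1-M^{-k})^J\le1$, and put $H=M^J$. Let $R\ge2H$ and $t=R/H$. We divide the cube of side $CR$ into $M^k$ equal cubes, and repeat this for $J$ levels. The cubes of level $j$ have side $s_j=CRM^{-j}$. Let $v_j$ be the largest value of $v$ on this level, so that $v_0\ge\Phi(R)$ and $v_J\le2\Phi(s_J)$. We claim that for $1\le j\le J$
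\begin{equation}\label{eq:sard}
 v_{j-1}\le\max\bigl\{(M^k-1)\,v_j,\ M\,\Phi(2s_j)\bigr\}.
\end{equation}
Indeed, let $U$ be a cube of level $j-1$. If one of its subcubes contains no $z_i$, the first bound applies. Otherwise any two of the points in $U$ are joined, through touching subcubes, by a route with at most $M-1$ steps of length at most $2s_j$. So $G$ varies by at most $(M-1)\Phi(2s_j)$ on $U$. The intervals $I_i$ have length $\Phi(s_J)\le\Phi(2s_j)$, and the second bound follows.

Put $\lambda_j=M^j/(2C)\in[2,H]$, so that $2s_j=R/\lambda_j$. Unfolding \eqref{eq:sard}, we find that either
\[
 \Phi(R)\le M^{k(j-1)+1}\,\Phi(2s_j)=(2C)^kM^{1-k}\,\lambda_j^k\,\Phi(R/\lambda_j)
\]
for some $1\le j\le J$, or
\[
 \Phi(R)\le2(M^k-1)^J\,\Phi(2s_J)=2(2C)^k(1-M^{-k})^J\,\lambda_J^k\,\Phi(R/\lambda_J).
\]
In both cases the leading coefficient is at most $1/2$. Let $q=k-1/\log_2H$, so that $1\le q<k$ and $\lambda^k/2\le\lambda^q$ for $\lambda\in[2,H]$. We have shown:
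\begin{equation}\label{eq:step}
 \text{for every }R\ge2H\text{ there is a }\lambda\in[2,H]\text{ with }\Phi(R)\le\lambda^q\,\Phi(R/\lambda).
\end{equation}

This implies $\Phi(R)\le H^q\Phi(R/2)$ for $R\ge2H$. The ratio $\Phi(R)/\Phi(R/2)$ is also bounded on $[2,2H]$. Hence there is a $K$ with $\Phi(2Hs)\le K\Phi(s)$ for all $s\ge1$. Finally, let $\mu,s\ge1$. Starting from $R=\mu s$, apply \eqref{eq:step} for as long as the argument is at least $2Hs$. We end at some $s'\in[s,2Hs)$, and
\[
 \Phi(\mu s)\le(\mu s/s')^q\,\Phi(s')\le\mu^q\,\Phi(2Hs)\le K\mu^q\,\Phi(s).
\]
Thus $q(\Phi)\le q<k$.
\end{proof}

Combining the two directions, we obtain a complete description.

\begin{theorem}[Characterization of Duality up to a Constant]\label{thm:classification}
Let $\Phi$ be a Young function.
\begin{enumerate}
\item $W_\Phi$ has duality in arity one if and only if $\Phi$ grows linearly.
\item $W_\Phi$ has duality in arity $k\ge2$ if and only if $q(\Phi)<k$.
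\end{enumerate}
\end{theorem}
\begin{proof}
Sufficiency is Lemma~\ref{lem:upper} and necessity is Lemma~\ref{lem:lower}.
\end{proof}

\begin{example}[Least Arities]
For $W_p$ with $p>1$ the least arity is $\lfloor p\rfloor+1$. The function $\Phi(t)=t\log_2(1+t)$ has index one but does not grow linearly, so its least arity is two. For $\Phi(t)=2^t-1$ no finite arity suffices.
\end{example}

Since the constants do not depend on the supports, the dimension reduction extends to arbitrary measures.

\begin{corollary}[Borel Measures]
Let $k>p\ge1$. There is a constant $C$ such that, for all Borel probability measures $\mu,\nu$ with finite $p$-th moments on a complete separable metric space $X$,
\[
 W_p(\mu,\nu)\le C\sup\{W_p(f_*\mu,f_*\nu)\mid f\colon X\to\R^k\text{ nonexpansive}\}.
\]
\end{corollary}
\begin{proof}
The supremum is a pseudometric bounded by $W_p$, so both sides are continuous for $W_p$. The inequality holds for finitely supported measures by Lemmas~\ref{lem:images} and~\ref{lem:upper}, and these measures are dense for $W_p$ \cite[Chapter~6]{Vil}.
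\end{proof}

\section{Almost Exact Duality}\label{sec:almost}

We now fix $p>1$ and make the loss in Theorem~\ref{thm:formula} arbitrarily small. Smoothing the prices costs a constant factor, so we keep $\varphi$ and $\psi$ apart. The constraint \eqref{eq:prices} bounds their difference in one direction only, and we adapt the arc to this asymmetry. For $\eta\in(0,1/4]$ define
\[
 \sigma(s,t)=\begin{cases}(t-s)^{1/p}&\text{if }s\le t,\\ \eta\,(s-t)^{1/p}&\text{if }s>t.\end{cases}
\]

\begin{lemma}[Directed Arc]\label{lem:directed}
There are $k=O_p(\eta^{-p-2}\log(1/\eta))$ and $\gamma\colon\R\to\R^k$ such that for all $s,t\in\R$
\[
 (1-\eta)\,\sigma(s,t)\le\max_i\bigl(\gamma_i(t)-\gamma_i(s)\bigr)\le\sigma(s,t).
\]
\end{lemma}
\begin{proof}
Put $\alpha=1/p$, $\beta=\min\{\alpha,1-\alpha\}$, $\kappa=\eta/6$, $T=1+\kappa^{-p}$ and $N=(4/\kappa)^{2/\beta}$. Let $h$ be the $T$-periodic function that rises linearly from $0$ to $1$ on $[0,1]$ and falls linearly back to $0$ on $[1,T]$. For $s<t$ and $\Delta=t-s$ we have
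\begin{equation}\label{eq:tooth}
 -\kappa\Delta^\alpha\le-\min\{\kappa^p\Delta,1\}\le h(t)-h(s)\le\min\{\Delta,1\}\le\Delta^\alpha .
\end{equation}
For every power $a$ of $1+\kappa$ in $[1,N)$ and every $\theta\in\kappa\Z\cap[0,T)$ define
\[
 g_{a,\theta}(t)=\frac1{1+\kappa}\sum_{j\in\Z}\ell_j^\alpha\bigl(h(t/\ell_j+\theta)-h(\theta)\bigr),\qquad\text{where }\ell_j=aN^j .
\]
There are $O_p(\eta^{-p-2}\log(1/\eta))$ such functions.

Between $s$ and $t$, the $j$-th term changes by at most $\Delta^\alpha\min\{\zeta_j^{1-\alpha},\zeta_j^{-\alpha}\}$ in absolute value, where $\zeta_j=\Delta/\ell_j$. In particular the series converges. Choose $j_0$ with $N^{-1/2}\le\zeta_{j_0}\le N^{1/2}$. The terms with $j\neq j_0$ together change by at most
\[
 2\Delta^\alpha\sum_{i\ge0}N^{-\beta(i+1/2)}\le\kappa\Delta^\alpha .
\]
Applying \eqref{eq:tooth} to the term $j_0$, we obtain for each $g=g_{a,\theta}$
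\[
 -\eta\Delta^\alpha\le g(t)-g(s)\le\Delta^\alpha .
\]

The upper bound is almost attained. Given $s<t$, choose $a$ and $j_0$ such that $\ell=aN^{j_0}$ satisfies $\ell\le\Delta\le(1+\kappa)\ell$. Then choose $\theta$ such that $s/\ell+\theta$ lies in $[0,\kappa]$ modulo $T$. The point $t/\ell+\theta$ then lies in $[1,1+2\kappa]$ modulo $T$. So the term $j_0$ increases by at least $(1-3\kappa)\ell^\alpha\ge(1-4\kappa)\Delta^\alpha$, and
\[
 g_{a,\theta}(t)-g_{a,\theta}(s)\ge\frac{1-5\kappa}{1+\kappa}\,\Delta^\alpha\ge(1-\eta)\Delta^\alpha .
\]

As components of $\gamma$ we take all functions $g_{a,\theta}$ and $-\eta g_{a,\theta}$. Each of them satisfies the upper bound of the lemma. The former give the lower bound when $s<t$, and the latter give it when $s>t$.
\end{proof}

\begin{theorem}[Almost Exact Duality]\label{thm:almost}
Let $p>1$ and $\varepsilon\in(0,1)$. There are $k=O_p(\varepsilon^{-p-2}\log(2/\varepsilon))$ and a nonexpansive map $\ev\colon(\D(\R^k),W_p)\to\R^k$ such that
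\[
 (1-\varepsilon)\,W_p\le d^{\uparrow\ev}\le W_p
\]
on every pseudometric space $(X,d)$.
\end{theorem}
\begin{proof}
Let $\eta=\varepsilon/4$ and take $\gamma$ from Lemma~\ref{lem:directed}. Write $|z|_+=\max\{0,z_1,\dots,z_k\}$, and write $\|\cdot\|_p$ for the $L^p$-norm of a random variable. Define
\[
 \ev_i(\xi)=\inf\Bigl((1-\eta)\,\gamma_i(\E S)+\bigl\|\,|Z-\gamma(S)|_+\bigr\|_p\Bigr),
\]
where the infimum ranges over the finitely supported random pairs $(Z,S)\in\R^k\times\R$ in which $Z$ has law $\xi$. We claim that every such pair $(Z,S')$ also gives a lower bound:
\begin{equation}\label{eq:evlower}
 \ev_i(\xi)\ge(1-\eta)\,\gamma_i(\E S')-\bigl\|\,|\gamma(S')-Z|_+\bigr\|_p .
\end{equation}
To see this, glue an arbitrary pair $(Z,S)$ to $(Z,S')$ along $Z$. Since $\sigma(s,t)^p$ is a convex function of $t-s$, Lemma~\ref{lem:directed} and Jensen's inequality give
\begin{align*}
 (1-\eta)\bigl(\gamma_i(\E S')-\gamma_i(\E S)\bigr)&\le(1-\eta)\,\sigma(\E S,\E S')\le(1-\eta)\,\|\sigma(S,S')\|_p\\
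 &\le\bigl\|\,|\gamma(S')-\gamma(S)|_+\bigr\|_p\le\bigl\|\,|\gamma(S')-Z|_+\bigr\|_p+\bigl\|\,|Z-\gamma(S)|_+\bigr\|_p .
\end{align*}
This proves \eqref{eq:evlower}, and in particular $\ev_i$ is finite. Gluing a pair $(Z,S)$ for $\xi$ to an optimal coupling of $\xi$ and $\xi'$ shows that $\ev_i(\xi')\le\ev_i(\xi)+W_p(\xi,\xi')$. So $\ev$ is nonexpansive and $d^{\uparrow\ev}\le W_p$.

Now let $P,Q\in\D X$ and $w=W_p(P,Q)$. We use $A,B,\varphi,\psi,r_P,r_Q$ from Section~\ref{sec:prices}, with $\Phi(t)=t^p$ and $m=w^p$. For all $x\in A$ and $y\in B$ we have
\begin{equation}\label{eq:twosided}
 \sigma(\psi(y),\varphi(x))\le d(x,y)+\eta\,r_P(x)+\eta\,r_Q(y).
\end{equation}
If $\psi(y)\le\varphi(x)$, this follows from \eqref{eq:prices}. Otherwise let $y'$ be a nearest partner of $x$, and $x'$ a nearest partner of $y$. Then $\psi(y')\le\varphi(x)$ and $\psi(y)\le\varphi(x')$, so
\[
 \psi(y)-\varphi(x)\le\varphi(x')-\psi(y')\le d(x',y')^p\le\bigl(r_Q(y)+d(x,y)+r_P(x)\bigr)^p .
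\]
This again gives \eqref{eq:twosided}.

Define a nonexpansive map $f\colon X\to\R^k$ by
\[
 f_i(z)=\min_{y\in B}\bigl(\gamma_i(\psi(y))+\eta\,r_Q(y)+d(z,y)\bigr).
\]
For $y\in B$ we clearly have $f_i(y)\le\gamma_i(\psi(y))+\eta r_Q(y)$. For $x\in A$, Lemma~\ref{lem:directed} and \eqref{eq:twosided} give $f_i(x)\ge\gamma_i(\varphi(x))-\eta r_P(x)$. We use the pair $(f,\psi)$ under $Q$ in the definition of $\ev_i$, and the pair $(f,\varphi)$ under $P$ in \eqref{eq:evlower}. With \eqref{eq:value} we obtain
\[
 \ev_i(f_*P)-\ev_i(f_*Q)\ge(1-\eta)\bigl(\gamma_i(\E_P\varphi)-\gamma_i(\E_Q\psi)\bigr)-2\eta w .
\]
Since $\E_P\varphi-\E_Q\psi=w^p$, there is an $i$ for which the right-hand side is at least $(1-\eta)^2w-2\eta w\ge(1-\varepsilon)w$.
\end{proof}

\section{Bisimilarity Pseudometrics}\label{sec:bisim}

We finally transfer the results from liftings to behavioral distances. Let $(O,d_O)$ be a metric space of outputs with diameter at most one. A labeled Markov chain is a coalgebra $\langle o,\tau\rangle\colon X\to O\times\D X$. Given a discount factor $c\in(0,1)$ and a lifting $d\mapsto d^{\D}$, the \emph{bisimilarity pseudometric} \cite{BBKK} is the least $1$-bounded pseudometric with
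\[
 d(x,y)=\max\bigl\{d_O(o(x),o(y)),\ c\cdot d^{\D}(\tau(x),\tau(y))\bigr\}.
\]
We denote it by $\bd^{\,p}_c$ for the lifting $W_p$, and by $\bd^{\,\ev}_c$ for the lifting $d^{\uparrow\ev}$, where $\ev$ is one of the maps constructed above.

The map $\ev$ also determines a modal logic with $k$ modalities. Its formulas are
\[
 \chi::=\langle a\rangle\ \mid\ -\chi\ \mid\ \chi+r\ \mid\ \min(\chi,\chi)\ \mid\ \Diamond_i(\chi_1,\dots,\chi_k)\qquad(a\in O,\ r\in\R,\ 1\le i\le k).
\]
They denote functions $X\to\R$. The connectives act pointwise, and
\[
 \langle a\rangle(x)=d_O(o(x),a),\qquad \Diamond_i(\chi_1,\dots,\chi_k)(x)=c\cdot\ev_i\bigl(\langle\chi_1,\dots,\chi_k\rangle_*\tau(x)\bigr).
\]
The \emph{logical distance} is $\ld(x,y)=\sup_\chi|\chi(x)-\chi(y)|$.

\begin{theorem}[Logical Approximation]\label{thm:logic}
Let $\ev$ be nonexpansive for $W_p$, and let $\theta\in(0,1]$ satisfy $\theta W_p\le d^{\uparrow\ev}$ on all spaces. For every labeled Markov chain we have
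\[
 \bd^{\,p}_{\theta c}\le\bd^{\,\ev}_c\le\bd^{\,p}_c\le\bd^{\,\ev}_c+\frac{(1-\theta)\,c}{1-c}.
\]
If $X$ is finite, then $\ld=\bd^{\,\ev}_c$.
\end{theorem}
\begin{proof}
The first two inequalities hold for the defining monotone operators, and hence for their least fixed points. Let $e=\bd^{\,\ev}_c$ and $\Delta=\sup(\bd^{\,p}_c-e)$. Replacing $\bd^{\,p}_c$ by $e$ lowers $W_p$ by at most $\Delta$. Replacing $W_p$ by $e^{\uparrow\ev}$ lowers it by at most a further $1-\theta$. The fixed-point equations thus give $\Delta\le c(\Delta+1-\theta)$, which is the third inequality.

By induction every formula is nonexpansive for $e$, so $\ld\le e$. For the converse we use the usual lattice approximation argument (cf.\ \cite{WS}). Fix $x\in X$. Using negation and shifts, we find for each $y$ a formula that vanishes at $x$ and is arbitrarily close to $\ld(x,y)$ at $y$. Every such formula is bounded above by $\ld(x,\cdot)$, so their maximum over the finitely many $y$ approximates $\ld(x,\cdot)$.

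Any function $h$ that is nonexpansive for $\ld$ equals $\min_x(h(x)+\ld(x,\cdot))$, and is therefore a uniform limit of formulas. As $\ev$ is nonexpansive, it follows that $c\cdot\ld^{\uparrow\ev}(\tau(x),\tau(y))\le\ld(x,y)$. The formula $\langle o(x)\rangle$ shows that $d_O(o(x),o(y))\le\ld(x,y)$. So $\ld$ is a pre-fixed point, and $e\le\ld$.
\end{proof}

With Theorem~\ref{thm:almost}, the factor $\theta$ can be taken arbitrarily close to one. Hence, for fixed $p$, $c$ and accuracy, one finite set of modalities approximates $\bd^{\,p}_c$ on all finite labeled Markov chains.

\section{Conclusion, Related and Future Work}\label{sec:conclusion}

We have shown that the failure of Kantorovich-Rubinstein duality for $W_p$ is, up to constants, a matter of dimension. The real line is too small to receive the tests, whereas $\R^{\lfloor p\rfloor+1}$ is large enough for all spaces at once. For evaluation functions given by Young functions, the growth of the function decides exactly which arities suffice. This answers the duality question of \cite{BBKK} for these liftings when distances are compared up to a constant factor. We do not characterize exact equality of the two liftings, and our results concern the distribution functor only.

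\subsection{Related Work}

The closest earlier work is that of Wild, Schr\"oder, Nora, K\"onig and Forster \cite{WSNKF}. Among other case studies, they show that duality with the original evaluation function fails for the $p$-Wasserstein distance. Example~\ref{ex:chain} and Lemma~\ref{lem:lower} show that the gap is unbounded, and that it remains so for every family of evaluation functions of arity at most $p$. On the positive side, Wild and Schr\"oder \cite{WS} and Goncharov et al.\ \cite{GHNSW} represent large classes of lax extensions and liftings exactly in Kantorovich form, without a finite bound on the arity. Humeau, Petri\c{s}an and Rot \cite{HPR} obtain exact correspondences for a grammar of functors by using several modalities. Replacing the real line by another test object is a standard feature of codensity liftings \cite{KS}.

Several of our tools come from metric geometry. Arcs as in Lemma~\ref{lem:arc} go back to Whitney \cite{Whi} and, with the sharp dimension for power functions, to Assouad \cite{Ass}. Summing over widely separated scales, as in Lemma~\ref{lem:directed}, is also Assouad's technique. Har-Peled and Mendel \cite{HM} use it to obtain almost isometric embeddings into the maximum norm, and our lemma is a one-sided version for the line. The argument of Lemma~\ref{lem:lower} is modeled on Sard's theorem \cite{Sar}. Pointwise inequalities with an integrable error function, such as \eqref{eq:almostlip}, are in the spirit of Haj\l asz \cite{Haj}. The dimension $\lfloor p\rfloor+1$ also occurs in the embedding theorem of Romney and Vellis \cite{RV} for the Grushin plane with exponent $p-1$. The contribution of the present paper is the reduction of an arbitrary transport problem to one fixed arc, together with the resulting duality formulas and their converse.

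In optimal transport, suprema of Wasserstein distances over \emph{linear} projections of Euclidean space have been studied by Paty and Cuturi \cite{PC}, among others. Our tests are nonlinear and are defined on arbitrary pseudometric spaces.

\subsection{Future Work}

We have not optimized the constants. It would be interesting to know the best constant for $W_2$ in arity three, and the true growth of the arity in Theorem~\ref{thm:almost} as $\varepsilon$ tends to zero.

Our upper bounds start from linear programming duality. They do not apply as they stand to evaluation functions whose transport problem is not convex, such as some Lorentz norms. Finally, duality up to a constant makes sense for every functor with a Wasserstein lifting. We do not know whether a growth criterion like Theorem~\ref{thm:classification} exists at that level of generality.

\end{document}
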